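\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label=\textnormal{(\roman*)},leftmargin=2.2em}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ad}{\bar d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\K}{\kappa}
\newcommand{\vol}{\mathrm{vol}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Bin}{Bin}

\title{A Short Proof of the Kemeny--Braess Thresholds\\ in Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In October 2026, Bodirsky, Ciardo, and Kang found the densities at which the
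random graph $G(n,p)$ stops exhibiting Braess' paradox for Kemeny's constant.
Edges whose removal lowers the constant disappear at expected degree
$\log n/(1-\log2)$, and nonedges whose insertion raises it disappear at twice
that value.

We give a short proof of both results in their full range. We let the weight of
one pair of vertices vary from $0$ to $1$ and differentiate. The outcome is a
single formula, valid for insertions and deletions at every density, that
approximates the change in Kemeny's constant in terms of two-step transition
probabilities. Its application to $G(n,p)$ takes only Chernoff-type bounds and
union bounds.
\end{abstract}

\section{Introduction}

Braess~\cite{Braess} discovered that opening a road can lengthen every journey
in a traffic network. Random walks show a similar effect: an extra edge can make
a graph slower to traverse. A standard measure of this slowness is
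\emph{Kemeny's constant} $\K(G)$~\cite{KS}, the mean number of steps that the
simple random walk on a connected graph $G$ needs to reach a vertex sampled from
its stationary distribution. In terms of the eigenvalues
$1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ of the transition matrix, it is
given by
\begin{equation}\label{eq:kemeny}
  \K(G)=\sum_{i\ge2}\frac1{1-\lambda_i};
\end{equation}
see~\cite[\S3]{Lovasz}.

\paragraph*{Braess edges and nonedges.}
For distinct vertices $u,v$, let $G+uv$ and $G-uv$ be the graphs that agree with
$G$ outside the pair $uv$ and in which $uv$ is present and absent, respectively.
One of them is $G$ itself. When $G-uv$ is connected, put
\[
  \Delta_{uv}:=\K(G+uv)-\K(G-uv).
\]
An edge or nonedge $uv$ is \emph{Kemeny--Braess}, or \emph{$\K$-Braess}, if
$G-uv$ is connected and $\Delta_{uv}>0$.

\paragraph*{Contributions.}
We give a new proof of the following two theorems of Bodirsky, Ciardo, and
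Kang~\cite{BCK}. In both, $G\sim G(n,p)$ with $p=p(n)\in[0,1]$, and
\[
  \ad:=(n-1)p,\qquad C^*:=\frac1{1-\log2}=3.258\ldots
\]

\begin{theorem}[Edge threshold~\cite{BCK}]\label{thm:edge}
Let $\varepsilon>0$ be fixed and let $\ad-\log n\to\infty$. Whp, $G$ is
connected. Moreover:
\begin{enumerate}
\item when $\ad\le(C^*-\varepsilon)\log n$ for all large $n$, whp some edge of
$G$ is $\K$-Braess;
\item when $\ad\ge(C^*+\varepsilon)\log n$ for all large $n$, whp no edge is
$\K$-Braess, and indeed $G-uv$ is connected and $\Delta_{uv}<0$ for all edges
$uv$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Nonedge threshold~\cite{BCK}]\label{thm:nonedge}
Under the same hypotheses:
\begin{enumerate}
\item when $\ad\le(2C^*-\varepsilon)\log n$ for all large $n$, whp some nonedge
of $G$ is $\K$-Braess;
\item when $\ad\ge(2C^*+\varepsilon)\log n$ for all large $n$, whp no nonedge is
$\K$-Braess, and indeed $\Delta_{uv}<0$ for all nonedges $uv$.
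\end{enumerate}
\end{theorem}

\paragraph*{Proof strategy.}
We keep the guiding principle of~\cite{BCK}, that a pair is paradoxical roughly
when its two degrees add up to less than $\ad$. The original proof expands $\K$
in spectral moments, evaluates the second and third by counting weighted edges
and triangles, and bounds the others with the nuclear norm. This is done
separately for dense and sparse graphs. Our argument is simpler in three
respects.

First, we differentiate the eigenvalues with respect to the weight of $uv$. One
identity then shows that $G-uv$ is connected and gives $\Delta_{uv}$
(Proposition~\ref{prop:perturbation}). The result holds at all densities,
involves only parameters of $G$, and contains no triangle counts.

Second, the error in this formula is relative to its main terms, so it suffices
to know that $\max_{i\ge2}|\lambda_i|=o(1)$. The tail estimate of~\cite{BCK}
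needs this maximum to be $o(\ad^{-1/3})$, which is deduced there from a theorem
of Hoffman, Kahle, and Paquette~\cite{HKP}. The same theorem would serve here,
but the weaker bound has an elementary proof, given in
Appendix~\ref{app:spectral}.

Third, each half of the theorems needs only one-sided estimates. Above the
thresholds, the Cauchy--Schwarz inequality replaces the analysis of the
individual degrees around a vertex by one edge count. Below the thresholds, we
find a suitable pair by exposing the edges in three rounds, with no variance
calculation.

\paragraph*{Related work.}
The paradox for $\K$ was introduced by Kirkland and Zeng~\cite{KZ};
see~\cite{Ciardo,BDV} for local configurations that cause it, and~\cite{ERS}
for its counterpart for the spectral gap of $G(n,p)$. We know of no proof of
Theorems~\ref{thm:edge} and~\ref{thm:nonedge} other than that of~\cite{BCK},
from which we take the union bound in Lemma~\ref{lem:sums}.

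The eigenvalue derivative~\eqref{eq:derivative} is an instance of classical
first-order perturbation theory. For the normalised Laplacian it appears in
Aksoy, Purvine, and Young~\cite{APY}, and Albright et al.~\cite{Albright} use it
to bound the edge derivatives of the eigenvalues and of $\K$. Bini, Meini, and
Poloni~\cite{BMP} study a degree-preserving derivative of $\K$. Approximating
spectral sums by their first few terms is a familiar way to estimate hitting
times on expanders~\cite{Lovasz,LRH}, and exposure in rounds is a standard tool
for random graphs~\cite{JLR}. The appendix combines a crude form of an argument
of Bilu and Linial~\cite{BL} with the observation, used in~\cite{HKP}, that
vertices of low degree are far apart.

\paragraph*{Notation.}
Logarithms are natural, and \emph{whp} means with probability $1-o(1)$ as
$n\to\infty$. The bounds implicit in $O(\cdot)$ and $o(\cdot)$ are
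deterministic and uniform over the vertices involved. We write $x\sim y$ for
adjacency, $N(x)$ for the neighbourhood of $x$, and $\one$ for the all-one
vector.

\section{Preliminaries: Eigenvectors and two-step walks}

In this section, $G$ is a loopless graph with nonnegative edge weights $A_{xy}$
and positive degrees $d_x=\sum_yA_{xy}$. Let $D$ be the diagonal matrix of
degrees, $T:=D^{-1}A$ the transition matrix, and $\vol:=\sum_xd_x$.
Diagonalising the symmetric matrix $D^{-1/2}AD^{-1/2}$ gives eigenvalues
$1=\lambda_1\ge\dots\ge\lambda_n\ge-1$ and real vectors $f_1,\dots,f_n$ with
\begin{equation}\label{eq:eigen}
  Af_i=\lambda_iDf_i,\qquad f_i^\top Df_j=\delta_{ij}.
\end{equation}
Hence $\sum_if_if_i^\top=D^{-1}$ and $\sum_i\lambda_i^rf_if_i^\top=T^rD^{-1}$.
Put $\lambda(G):=\max_{i\ge2}|\lambda_i|$ and suppose that $\lambda(G)<1$. Then
the eigenvalue $1$ is simple, so $G$ is connected, $f_1=\pm\vol^{-1/2}\one$, and
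\begin{equation}\label{eq:moments}
  \sum_{i\ge2}\lambda_i^rf_i(x)f_i(y)=\frac{(T^r)_{xy}}{d_y}-\frac1\vol
  \qquad(r=0,1,2,\dots).
\end{equation}
The case $r=2$ involves the quantity
\[
  q_{xy}:=\frac{(T^2)_{xy}}{d_y}=\frac1{d_xd_y}\sum_w\frac{A_{xw}A_{yw}}{d_w}.
\]
By~\eqref{eq:moments} and by the AM--GM inequality, respectively,
\begin{equation}\label{eq:q-bounds}
  \frac1\vol\le q_{xx}\qquad\text{and}\qquad 0\le2q_{xy}\le q_{xx}+q_{yy}.
\end{equation}

We also use Rellich's theorem~\cite[Chapter~II, \S6]{Kato}: if a real symmetric
matrix depends analytically on a parameter in an open interval, then its
eigenvalues (not necessarily in decreasing order) and a corresponding real
orthonormal eigenbasis can be chosen analytic in that parameter.

\section{An edge-perturbation formula for all densities}

The following deterministic statement is all that we need to know about $\K$.

\begin{proposition}\label{prop:perturbation}
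Let $G$ be a simple graph without isolated vertices, and let $u\ne v$ be
vertices, adjacent or not, such that
\[
  \rho:=\lambda(G)+\frac1{d_u}+\frac1{d_v}\le\frac18.
\]
Then $G-uv$ is connected and, with absolute implied constants,
\begin{equation}\label{eq:perturbation}
  \Delta_{uv}=\frac{2+O(\rho)}{d_ud_v}-\bigl(2+O(\rho)\bigr)(q_{uu}+q_{vv})
  +6\Bigl(q_{uv}-\frac1\vol\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
For $t\in[0,1]$, let $G_t$ be obtained from $G$ by giving the pair $uv$ weight
$t$, so that $G_0=G-uv$ and $G_1=G+uv$. Write $d_x(t)$, $\vol(t)$, $q_{xy}(t)$
for the parameters of $G_t$; without the argument $t$, these symbols refer to
$G$. Each of $d_u(t)$, $d_v(t)$, $\vol(t)$ is at least half its value in $G$,
and is within a factor $1+O(\rho)$ of that value.

\emph{Step 1: the eigenvalues stay small.}
By Rellich's theorem, we can choose solutions $\lambda_i,f_i$
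of~\eqref{eq:eigen} for $G_t$ that are analytic in $t$, numbered so that
$\lambda_1=1$ at $G$. Differentiate $Af_i=\lambda_iDf_i$ and multiply on the
left by $f_i^\top$. The terms containing $f_i'$ cancel, leaving
\begin{equation}\label{eq:derivative}
  \lambda_i'=f_i^\top(A'-\lambda_iD')f_i
  =2f_i(u)f_i(v)-\lambda_i\bigl(f_i(u)^2+f_i(v)^2\bigr).
\end{equation}
Since $|\lambda_i|\le1$ and $d_x(t)f_i(x)^2\le1$, we get
$|\lambda_i'|\le2f_i(u)^2+2f_i(v)^2\le4/d_u+4/d_v$. Therefore
$|\lambda_i|\le4\rho\le\frac12$ for all $i\ge2$ and all $t\in[0,1]$. In
particular, $\lambda_1=1$ throughout and every $G_t$ is connected.

\emph{Step 2: the derivative of $\K$.}
Define $\K(G_t)$ by~\eqref{eq:kemeny}. Its derivative is
$\sum_{i\ge2}\lambda_i'(1-\lambda_i)^{-2}$, and Step~1 gives
$(1-\lambda_i)^{-2}=1+2\lambda_i+3\lambda_i^2+O(|\lambda_i|^3)$ with
$|\lambda_i|^3\le4\rho\lambda_i^2$. Substituting~\eqref{eq:derivative} and using
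$2|f_i(u)f_i(v)|\le f_i(u)^2+f_i(v)^2$ in the error term, we obtain
\[
  \frac{d}{dt}\K(G_t)=\sum_{i\ge2}\Bigl[(2+4\lambda_i+6\lambda_i^2)f_i(u)f_i(v)
  -\bigl(\lambda_i+2\lambda_i^2+O(\rho\lambda_i^2)\bigr)
   \bigl(f_i(u)^2+f_i(v)^2\bigr)\Bigr].
\]
Now apply~\eqref{eq:moments} to $G_t$, where $(T^0)_{uv}=T_{uu}=T_{vv}=0$ and
$T_{uv}=t/d_u(t)$. The error terms sum to $O(\rho)(q_{uu}(t)+q_{vv}(t))$, and in
the other terms $1/\vol(t)$ has total coefficient $-(2+4+6)+2(1+2)=-6$. Thus
\begin{equation}\label{eq:K-derivative}
  \frac{d}{dt}\K(G_t)=\frac{4t}{d_u(t)d_v(t)}
  -\bigl(2+O(\rho)\bigr)\bigl(q_{uu}(t)+q_{vv}(t)\bigr)
  +6\Bigl(q_{uv}(t)-\frac1{\vol(t)}\Bigr).
\end{equation}

\emph{Step 3: integration.}
The sum over $w$ in the definition of $q_{uv}(t)$ does not depend on $t$. In the
sum defining $q_{uu}(t)$, only the term $w=v$ does, and it equals
$t^2/d_v(t)\le2/d_v$. Hence
\[
  q_{uv}(t)=\bigl(1+O(\rho)\bigr)q_{uv},\qquad
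  q_{uu}(t)=\bigl(1+O(\rho)\bigr)q_{uu}+O\Bigl(\frac\rho{d_ud_v}\Bigr),
\]
and likewise for $q_{vv}(t)$. In view of~\eqref{eq:q-bounds}, replacing the
parameters of $G_t$ in~\eqref{eq:K-derivative} by those of $G$ therefore costs
$O(\rho)\bigl(\frac1{d_ud_v}+q_{uu}+q_{vv}\bigr)$. Integrating over $[0,1]$
gives~\eqref{eq:perturbation}.
\end{proof}

\section{The two threshold theorems}

From now on, $G\sim G(n,p)$ and $\ad-\log n\to\infty$. To prove the two theorems
together, fix $s\in\{1,2\}$, and let a \emph{candidate} be an edge of $G$ if
$s=1$ and a nonedge of $G$ if $s=2$. The threshold to be established is
$\ad=sC^*\log n$. Inequalities involving $n$ are meant for all large $n$.

\subsection{Random-graph estimates}

Let $I(x):=1-x+x\log x$, and note that $I(\frac12)=1/(2C^*)$. Let $X$ be a sum
of independent $[0,1]$-valued random variables, with mean $\mu$. The Chernoff
bounds (see~\cite[\S2.1]{JLR}) state that $e^{-\mu I(x)}$ is an upper bound for
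$\Pp(X\le x\mu)$ when $0<x\le1$, and for $\Pp(X\ge x\mu)$ when $x\ge1$. In
particular, for fixed $\alpha\in(0,1)$,
\begin{equation}\label{eq:pair-tail}
  \Pp(X\le2\alpha\ad)\le e^{-(2I(\alpha)-o(1))\ad}
  \qquad\text{if }\mu=(2-o(1))\ad.
\end{equation}
They also give $\Pp(|X-\mu|\ge a)\le2\exp(-a^2/(2\mu+2a/3))$ for $a>0$, and so
\begin{equation}\label{eq:concentration}
  \Pp\bigl(|X-\mu|\ge\ad^{-1/4}m\bigr)\le2\exp\bigl(-\tfrac13\ad^{-1/2}m\bigr)
  \qquad\text{for every }m\ge\mu.
\end{equation}

\begin{lemma}\label{lem:spectral}
Whp, $G$ has no isolated vertex and $\lambda(G)=O(\ad^{-1/4})$. In particular,
$G$ is connected whp.
\end{lemma}

This is known, even with $O(\ad^{-1/2})$, by~\cite[Theorem~1.1]{HKP} and the
connectivity theorem of Erd\H{o}s and R\'enyi~\cite{ER}.
Appendix~\ref{app:spectral} contains a proof that uses neither result.

The next two lemmas serve above the thresholds.

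\begin{lemma}\label{lem:uniform}
If $\ad\ge3\log n$, then whp all distinct vertices $x,y$ satisfy
\[
  \text{(i)}\ \ \frac\ad4\le d_x\le2\ad,\qquad
  \text{(ii)}\ \ q_{xx}\ge\frac{1-o(1)}{\ad\,d_x},\qquad
  \text{(iii)}\ \ q_{xy}\le\frac1\vol+o(\ad^{-2}).
\]
\end{lemma}

\begin{proof}
(i) Both $I(\frac14)$ and $I(2)$ exceed $\frac13$, so each vertex fails with
probability $o(1/n)$.

(ii) By the Cauchy--Schwarz inequality,
\[
  q_{xx}=\frac1{d_x^2}\sum_{w\sim x}\frac1{d_w}
  \ge\Bigl(\sum_{w\sim x}d_w\Bigr)^{-1}.
\]
Condition on $N(x)$, with $d_x\ge\ad/4$. Then $\sum_{w\sim x}d_w=d_x+2X$, where
each pair $e$ avoiding $x$ independently contributes $|e\cap N(x)|/2$ to $X$
with probability $p$. We have $\E X\le m:=\ad\,d_x/2$. So
by~\eqref{eq:concentration}, $\sum_{w\sim x}d_w\le(1+o(1))\ad\,d_x$ except with
probability at most $2\exp(-\ad^{3/2}/24)=o(1/n)$.

(iii) If $p\le n^{-2/3}$, then the probability that some pair has seven common
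neighbours is at most $n^2(np^2)^7=o(1)$, so whp $q_{xy}\le6(4/\ad)^3$ by~(i).
Otherwise $\ad\ge n^{1/3}/2$, and the bound~\eqref{eq:concentration} with
$m=\ad$ is $o(n^{-2})$. Hence whp all degrees are $(1+o(1))\ad$ and all pairs
have $(p+o(1))\ad$ common neighbours. Then $q_{xy}$ and $1/\vol$ are both
$(p+o(1))\ad^{-2}$.
\end{proof}

\begin{lemma}\label{lem:sums}
If $\ad\ge(sC^*+\varepsilon)\log n$, then there is a constant $\alpha>\frac12$
such that whp $d_u+d_v>2\alpha\ad$ for every candidate $uv$.
\end{lemma}

\begin{proof}
Put $\beta:=s/(sC^*+\varepsilon)$, so that $n^s\le e^{\beta\ad}$ and
$\beta<2I(\frac12)$. Choose $\alpha\in(\frac12,1)$ with $\beta<2I(\alpha)$. The
number of edges between $\{u,v\}$ and the other vertices is $\Bin(2(n-2),p)$, is
at most $d_u+d_v$, and is independent of whether $uv$ is an edge. The expected
number of candidates is at most $\ad n^s$. By~\eqref{eq:pair-tail}, the expected
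number of candidates with $d_u+d_v\le2\alpha\ad$ is therefore at most
$\ad\,e^{(\beta-2I(\alpha)+o(1))\ad}=o(1)$.
\end{proof}

Below the thresholds, a single good candidate is enough.

\begin{lemma}\label{lem:witness}
If $\ad\le(sC^*-\varepsilon)\log n$, then there is a constant
$\alpha\in(0,\frac12)$ such that whp some candidate $uv$ satisfies
\[
  d_u=d_v=(\alpha+o(1))\ad\qquad\text{and}\qquad
  q_{uu},\,q_{vv}\le\frac{1+o(1)}{\alpha\ad^2}.
\]
\end{lemma}

\begin{proof}
Here $\ad=\Theta(\log n)$. As $sC^*I(\frac12)=s/2$, we can fix
$\alpha\in(0,\frac12)$ and $\gamma>0$ with
$(sC^*-\varepsilon)I(\alpha)<s/2-2\gamma$. Put $k:=\lfloor\alpha\ad\rfloor$. Fix
a set $U$ of $\lfloor n/\log^2n\rfloor$ vertices, and let $W$ be its complement.

\emph{Round 1: pairs between $U$ and $W$.}
Let $L$ be the set of vertices in $U$ with exactly $k$ neighbours in $W$. The
vertices of $U$ belong to $L$ independently, each with probability
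\[
  \binom{|W|}kp^k(1-p)^{|W|-k}
  =\Bigl(\frac{e\ad}k\Bigr)^ke^{-\ad+o(\ad)}
  =e^{-(I(\alpha)+o(1))\ad}\ge n^{-s/2+2\gamma},
\]
where we used $k!=(k/e)^ke^{o(k)}$. By the Chernoff bound, whp
$|L|\ge n^{1-s/2+\gamma}$.

\emph{Round 2: pairs inside $U$.}
If $s=2$, let $u,v$ be the first two vertices of $L$. If $s=1$, test the pairs
inside $L$ one at a time and stop at the first edge $uv$; whp there is one,
because $p\binom{|L|}2\to\infty$. In either case, expose next the untested pairs
inside $U$. The expected number of edges among them that meet $\{u,v\}$ is at
most $2|U|p=o(1)$, so whp there are none. Then $uv$ is a candidate, no edge
inside $U$ other than $uv$ meets $\{u,v\}$, and $d_u=d_v\in\{k,k+1\}$.

\emph{Round 3: pairs inside $W$.}
At most $2k$ vertices of $W$ are adjacent to $u$ or $v$, and each of them
receives $\Bin(|W|-1,p)$ further neighbours. By~\eqref{eq:concentration} with
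$m=\ad$, they all have degree at least $(1-o(1))\ad$, except with probability at
most $4k\exp(-\ad^{1/2}/3)=o(1)$. Consequently, whp
\[
  q_{uu},\,q_{vv}\le\frac1{k^2}\Bigl(\frac k{(1-o(1))\ad}+\frac1k\Bigr)
  =\frac{1+o(1)}{\alpha\ad^2}.\qedhere
\]
\end{proof}

\subsection{Proofs of the two threshold theorems}

\begin{proof}[Proof of Theorems~\ref{thm:edge} and~\ref{thm:nonedge}]
By Lemma~\ref{lem:spectral}, whp $G$ is connected and $\lambda(G)=o(1)$.

For part~(i), take the candidate $uv$ that Lemma~\ref{lem:witness} provides whp.
Proposition~\ref{prop:perturbation} applies with $\rho=o(1)$, so $G-uv$ is
connected. Since $q_{uv}\ge0$ and $1/\vol\le1/n=o(\ad^{-2})$, it also gives
\[
  \ad^2\Delta_{uv}\ge\frac2{\alpha^2}-\frac4\alpha-o(1)
  =\frac{2(1-2\alpha)}{\alpha^2}-o(1)>0.
\]
Thus $uv$ is $\K$-Braess.

For part~(ii), we have $\ad\ge3\log n$, so whp the conclusions of
Lemmas~\ref{lem:uniform} and~\ref{lem:sums} hold.
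Proposition~\ref{prop:perturbation} then applies to all pairs with $\rho=o(1)$.
For every candidate $uv$, the graph $G-uv$ is therefore connected, and
\[
  \Delta_{uv}\le\frac2{d_ud_v}-\frac2{\ad\,d_u}-\frac2{\ad\,d_v}+o(\ad^{-2})
  =\frac{2(\ad-d_u-d_v)}{\ad\,d_ud_v}+o(\ad^{-2})
  \le-\frac{2\alpha-1-o(1)}{2\ad^2}<0,
\]
where $\alpha>\frac12$ is the constant from Lemma~\ref{lem:sums}.
\end{proof}

\section{Conclusion and Outlook}

Both thresholds come from the competition between the first two terms
of~\eqref{eq:perturbation}. The third term does not affect them, but it can
decide the sign in other expanders. For $d$-regular graphs with $d\to\infty$ and
$\lambda(G)=o(1)$, the formula becomes
\[
  d^2\Delta_{uv}=-2+6\Bigl(\frac{|N(u)\cap N(v)|}d-\frac dn\Bigr)+o(1).
\]
In such graphs, the paradox appears once the number of common neighbours exceeds
$d^2/n$ by about $d/3$.

We have not addressed the critical windows, which are left open in~\cite{BCK}.
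Identity~\eqref{eq:derivative} is exact, so keeping further terms in the
expansion of $(1-\lambda_i)^{-2}$ is a possible starting point for that problem.

\appendix

\section{Omitted proof}\label{app:spectral}

\begin{proof}[Proof of Lemma~\ref{lem:spectral}]
The expected number of isolated vertices is at most $ne^{-\ad}=o(1)$. To bound
$\lambda(G)$, we first estimate the quadratic form of $M:=A-\E A$.

\emph{Step 1: sign vectors.}
We claim that whp
\begin{equation}\label{eq:signs}
  |g^\top Mh|\le12\,\ad^{1/2}\,\lvert\supp g\rvert
  \quad\text{for all }g,h\in\{0,\pm1\}^n\text{ with }\supp h\subseteq\supp g.
\end{equation}
Fix such $g,h$ with $k:=\lvert\supp g\rvert\ge1$. Then
$Z:=\frac12g^\top Mh$ is a sum of $\binom k2$ independent terms of the form
$c(A_{xy}-p)$ with $|c|\le1$. For $\theta:=\ad^{-1/2}\log(en/k)$, each of them
satisfies
\[
  \log\E e^{\theta c(A_{xy}-p)}\le p(e^{\theta c}-1-\theta c)
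  \le p\sum_{j\ge2}\frac{\theta^j}{j!}\le\frac p\ad\cdot\frac{en}k .
\]
Hence $\E e^{\theta Z}\le e^{2k}$, and Markov's inequality gives
$\Pp(Z>6\ad^{1/2}k)\le e^{2k}(en/k)^{-6k}$. For each $k$ there are
$6^k\binom nk\le(6en/k)^k$ pairs $(g,h)$, and this family is closed under
$h\mapsto-h$. So~\eqref{eq:signs} fails with probability at most
\[
  \sum_{k=1}^n\bigl(6e^{-3}(k/n)^5\bigr)^k\le\sum_{k\ge1}\frac kn\,2^{-k}=\frac2n.
\]

\emph{Step 2: real vectors.}
Assume~\eqref{eq:signs}, and let $f\in\R^n$. For $r>0$, let
$S_r:=\{x:|f(x)|>r\}$, and let $g_r$ equal the sign of $f$ on $S_r$ and $0$
elsewhere. Then $f=\int_0^\infty g_r\,dr$, so
$f^\top Mf=2\iint_{0<r<t}g_r^\top Mg_t\,dr\,dt$. Put $K:=\ad^{1/4}$. For
$t\le Kr$, we bound the integrand by~\eqref{eq:signs}. For $r<t/K$, we bound it
by $\sum_{x\in S_t}(d_x+\ad)$, which is valid since
$\sum_y|M_{yx}|\le d_x+\ad$. This gives
\begin{align}
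  |f^\top Mf|
  &\le2\int_0^\infty Kr\cdot12\,\ad^{1/2}|S_r|\,dr
     +2\int_0^\infty\frac tK\sum_{x\in S_t}(d_x+\ad)\,dt\notag\\
  &=\ad^{-1/4}\sum_x(13\ad+d_x)f(x)^2.\label{eq:real}
\end{align}

\emph{Step 3: vertices of low degree.}
Call $x$ \emph{low} if $d_x\le\ad/10$. The expected number of paths with one or
two edges is $O(n\ad^2)$. Given that such a path is present,
apply~\eqref{eq:pair-tail} to the number of edges joining its two ends to
vertices off the path. As $2I(\frac1{10})>\frac54$, both ends are low with
probability at most $e^{-5\ad/4}$. Since
$n\ad^2e^{-5\ad/4}\le\ad^2e^{-\ad/4}=o(1)$, whp no two low vertices are adjacent
or share a neighbour.

Assume this too. For $f\in\R^n$, let $\tilde f$ be obtained by setting the low
coordinates of $f$ to zero. Each vertex $y$ in the next sum occurs only once and
has $d_y>\ad/10$, so
\[
  |f^\top Af-\tilde f^\top A\tilde f|
  \le\sum_{x\text{ low}}\ \sum_{y\sim x}
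     \bigl(\ad^{-1/2}f(x)^2+\ad^{1/2}f(y)^2\bigr)
  \le10\,\ad^{-1/2}f^\top Df.
\]
Moreover,
$\tilde f^\top A\tilde f=p(\one^\top\tilde f)^2-p\,\tilde f^\top\tilde f
+\tilde f^\top M\tilde f$ and $\ad\,\tilde f^\top\tilde f\le10f^\top Df$.
Applying~\eqref{eq:real} to $\tilde f$, we conclude that
\[
  f^\top Af=p(\one^\top\tilde f)^2+O(\ad^{-1/4})\,f^\top Df
  \qquad\text{for all }f\in\R^n.
\]
Thus the Rayleigh quotient $f^\top Af/f^\top Df$ is at least $-O(\ad^{-1/4})$
everywhere, and at most $O(\ad^{-1/4})$ on the subspace
$\{f:\one^\top\tilde f=0\}$, which has codimension at most one. By the
Courant--Fischer theorem, $\lambda_n\ge-O(\ad^{-1/4})$ and
$\lambda_2\le O(\ad^{-1/4})$.
\end{proof}

\end{document}
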